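\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{geometry}
\title{The Liouville theorem for the complex Hessian equation\\ without a gradient bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{question*}{Question}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\maketitle
\noindent\textbf{Abstract:} We prove that every bounded maximal $m$-subharmonic function on $\cc^n$ is constant. Dinew and Ko\l odziej obtained this for functions with bounded gradient. We assume no continuity and allow slow growth. We also remove the gradient assumption from the Liouville theorem of Tosatti and Weinkove for $(n-1)$-plurisubharmonic functions.

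\section{Introduction and preliminaries}

This paper concerns entire solutions of the homogeneous complex Hessian equation and of its counterpart for $(n-1)$-plurisubharmonic functions.

Let us first recall the two classes of functions involved. Throughout $n\geq 2$. For a real $C^2$ function $\phi$ we write $H_\phi=(\phi_{j\bar k})$ for its complex Hessian. The $k$-th elementary symmetric function of the eigenvalues is denoted by $\sigma_k(H_\phi)$, with $\sigma_0=1$. We put $\beta=dd^c|z|^2$ and normalize the Laplacian by $\Delta\phi=\sigma_1(H_\phi)$. Open balls are denoted by $B(x,r)$, and $B_r=B(0,r)$.

\begin{definition}
A smooth function $u$ is $m$-subharmonic ($m$-sh) if $\sigma_k(H_u)\geq 0$ for $1\leq k\leq m$. It is $(n-1)$-plurisubharmonic ($(n-1)$-psh) if $(\Delta u)I-H_u\geq 0$. A subharmonic function belongs to one of these classes if its standard regularizations do. A member $u$ of the class is maximal if every member $v$ of the same class with $v\leq u$ outside a compact set satisfies $v\leq u$ everywhere.
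\end{definition}

Both classes are convex cones, stable under maxima and under decreasing limits which are not identically $-\infty$. B\l ocki \cite{B05} proved that a locally bounded $m$-sh function is maximal exactly when
\[ \tag{1.1}\label{1.1} (dd^c u)^m\wedge\beta^{n-m}=0. \]
For $m=1$ and for $m=n$ it is classical that bounded entire solutions are constant. In the intermediate range Dinew and Ko\l odziej \cite{DK17} proved this for solutions which, in addition, have bounded gradient. Their theorem leaves the following problem, which to our knowledge has remained open.

\begin{question*}
Let $1<m<n$. Is every bounded $m$-sh solution of (\ref{1.1}) on $\cc^n$ constant?
\end{question*}

\begin{remark}
For the real Hessian equation the answer follows from the interior gradient estimate of \cite{T97}. No such estimate exists for (\ref{1.1}) when $m\geq2$. Every locally bounded subharmonic function of $z_1$ alone is a solution, so solutions may be discontinuous. The functions $\max\{\delta\log|z_1|,-1\}$, with $\delta\to0$, show that the Harnack inequality fails as well. These examples are also maximal $(n-1)$-psh functions.
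\end{remark}

\begin{remark}
The quaternionic version of the Question has a negative answer. The function $-(1+|q_1|^2)^{-1}$ on $\mathbb{H}^n$ is bounded, and its quaternionic Hessian is nonnegative and of rank one.
\end{remark}

We now review the earlier work. The theorem of \cite{DK17}, combined with the second order estimate of Hou, Ma and Wu \cite{HMW10}, gave the gradient estimate needed to solve the complex Hessian equation on compact K\"ahler manifolds. Tosatti and Weinkove \cite{TW17} proved the corresponding Liouville theorem for bounded, Lipschitz, maximal $(n-1)$-psh functions. Sz\'ekelyhidi \cite{Sz18} extended both results to general symmetric convex cones, again for bounded Lipschitz solutions. In this form the theorem enters the proof of the Gauduchon conjecture \cite{STW17}. These proofs pass to limits of translates of the solution, so they rely on a modulus of continuity which is uniform on $\cc^n$. The integrability theory of $m$-sh functions, developed in \cite{B05,DK14} and recently brought to the optimal exponent in \cite{OI26}, does not provide such a modulus.

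We answer the Question affirmatively, in a stronger form.

\begin{theoremletter}\label{A}
Let $1<m<n$ and let $u$ be a locally bounded $m$-sh solution of (\ref{1.1}) on $\cc^n$. If
\[ \liminf_{R\to\infty}\ (\log R)^{-\frac1{m+1}}\osc_{B_R}u=0, \]
then $u$ is constant. In particular every bounded maximal $m$-sh function on $\cc^n$ is constant.
\end{theoremletter}

The gradient assumption can be dropped from the theorem of \cite{TW17} too.

\begin{theoremletter}\label{B}
Every bounded maximal $(n-1)$-psh function on $\cc^n$ is constant.
\end{theoremletter}

We do not claim that the exponent $\frac1{m+1}$ is optimal. The solution $\log(1+|z_1|^2)$ shows that it cannot exceed $1$. The remaining cones of \cite{Sz18} are not treated here.

Part of our method resembles Sroka's proof \cite{S20} of the $C^0$ estimate for the quaternionic Monge-Amp\`ere equation, which builds on \cite{Ch87,TW10}. There one integrates by parts against a weight and controls the torsion term by a pointwise inequality in a diagonalizing frame. The mixed terms produced in this way are removed by an induction which lowers the number of Hessian factors. We take similar steps, with the Hessian of a cut-off function in place of the torsion. On flat space the induction takes the form familiar from \cite{CLN69}.

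The quantity to which we apply them is $-\sigma_{m+1}(H_u)$. For solutions of (\ref{1.1}) it is nonnegative and dominates a power of the most negative eigenvalue of $H_u$. The Cherrier type inequality, Lemma \ref{cherrier}, shows that its scale invariant mass on large balls is small. The additional ingredient is Lemma \ref{monotone}, which says that this mass increases with the radius. It is modelled on Lelong's formula for closed positive currents and on Price's formula for Yang--Mills fields \cite{P83}. Together the two lemmas force $u$ to be plurisubharmonic. For Theorem \ref{B} we use, as in \cite{S20}, a weight which is a function of the solution, followed by the Sobolev inequality and an estimate for the measure of a sublevel set.

We finish this section with the tools common to both proofs. For a smooth function $h$ write $H=H_h$ and $\sigma_k=\sigma_k(H)$, and let
\[ P_k=\sum_{i=0}^k\sigma_{k-i}(-H)^i,\qquad 0\leq k\leq n, \]
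be the Newton matrices, cf.\ \cite{R73}. They are hermitian, they commute with $H$, and $P_n=0$. For $1\leq k\leq n$ they satisfy
\[ \tag{1.2}\label{1.2} P_k=\sigma_kI-P_{k-1}H,\qquad \tr (P_{k-1}H)=k\sigma_k,\qquad \tr P_{k}=(n-k)\sigma_{k}. \]
If $h$ is $m$-sh then $P_0,\dots,P_{m-1}\geq0$, by \cite{G59}. For $k<n$ the form $\tr(P_kH_\psi)\beta^n$ is a constant multiple of $dd^c\psi\wedge(dd^ch)^k\wedge\beta^{n-k-1}$. Stokes' theorem therefore gives
\[ \tag{1.3}\label{1.3} \int\phi\,\tr(P_kH_\psi)=\int\psi\,\tr(P_kH_\phi),\qquad 0\leq k\leq n, \]
for $C^2$ functions $\phi,\psi$, one of which has compact support.

We also use Li's solution of the Dirichlet problem \cite{L04}. Given a ball $B$, smooth boundary values and $\epsilon>0$, there is an $m$-sh, respectively $(n-1)$-psh, function $h\in C^\infty(\overline B)$ with these boundary values such that
\[ \tag{1.4}\label{1.4} \sigma_m=\epsilon,\qquad\text{respectively}\qquad \det P_1=\epsilon^n. \]
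It yields the following standard approximation.

\begin{lemma}\label{approx}
Let $u$ be a locally bounded maximal function on $\cc^n$, in either class, and let $B$ be a ball. There are solutions $h_j\in C^\infty(\overline B)$ of (\ref{1.4}) in the same class, with $\epsilon=\epsilon_j\to0$, which decrease to $u$ in $B$ and satisfy $\limsup_j\sup_Bh_j\leq\sup_{\overline B}u$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{approx}]
Let $u_j\downarrow u$ be the standard regularizations. Let $h_{j,\epsilon}$ solve (\ref{1.4}) in $B=B(x,R)$ with boundary values $u_j$. The functions $\sigma_m^{1/m}$ and $(\det P_1)^{1/n}$ are concave and homogeneous on their cones, hence superadditive. The comparison principle thus gives numbers $\kappa(\epsilon)$, tending to $0$ with $\epsilon$, such that
\[ v+\kappa(\epsilon)(|z-x|^2-R^2)\leq h_{j,\epsilon} \]
for every $v\in C^\infty(\overline B)$ in the class with $v\leq u_j$ on $\partial B$.

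Taking $v=h_{j,\epsilon'}$ we see that $h_{j,\epsilon}$ converges uniformly to some $g_j$ as $\epsilon\to0$. Taking $v=u_j$ and $v=h_{j+1,\epsilon}$ we get $g_j\geq u_j$ and $g_j\geq g_{j+1}$. Extend $g_j$ by $u_j$ outside $B$. The extensions belong to the class. They decrease to a member of the class which is at least $u$ and equals $u$ outside $\overline B$. By maximality this limit is $u$.

Choose $\epsilon_j\to0$ with $|h_{j,\epsilon_j}-g_j|\leq2^{-j}$ and put $h_j=h_{j,\epsilon_j}+3\cdot2^{-j}$. This sequence decreases to $u$. The last assertion follows from $\sup_Bg_j\leq\max_{\partial B}u_j$.
\end{proof}

\section{The Liouville theorem for the equation (\ref{1.1})}

From now on $C$ and $c$ are positive constants which depend only on $n$ and may change at each occurrence. Further dependence is displayed, as in $C(r,R)$. The symbol $\|A\|$ stands for the operator norm.

In this section $1<m<n$ and $h$ is a smooth $m$-sh function for which $\sigma_m=\epsilon\geq0$ is constant. We put
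\[ Q=P_{m-1}H^2\geq0,\qquad q=\tr Q,\qquad \lambda=\max\{0,-\lambda_{\min}(H)\}. \]
From (\ref{1.2}) we obtain
\[ \tag{2.1}\label{2.1} P_{m-1}H=\epsilon I-P_m,\qquad P_mH=\epsilon H-Q,\qquad (m+1)\sigma_{m+1}=\epsilon\sigma_1-q. \]
Subsection 2.1 bounds the integral of $q$ and Subsection 2.2 proves its monotonicity. Theorem \ref{A} is deduced in Subsection 2.3.

\subsection{A Cherrier type inequality for the complex Hessian equation}

\begin{lemma}\label{cherrier}
If $h$ is defined near $\overline B_{2R}$ and $d=\osc_{B_{2R}}h$, then
\[ R^{2m+2-2n}\int_{B_R}q\ \leq\ C\,d^m\,R^{2-2n}\int_{B_{2R}}\sigma_1 . \]
\end{lemma}

The proof needs the first of the following pointwise bounds. The second will be used in Subsection 2.3.

\begin{lemma}\label{pointwise}
For every hermitian matrix $A$,
\[ \tag{2.2}\label{2.2} |\tr(P_{m-1}HA)|\leq\|A\|\,(n\sigma_{m-1}\,q)^{1/2}. \]
Moreover $q\geq\lambda^{m+1}$.
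\end{lemma}

\begin{proof}[Proof of Lemma \ref{pointwise}]
In a suitable unitary basis $H$ and $P_{m-1}$ are both diagonal, with entries $\lambda_i$ and $p_i\geq0$. The left hand side of (\ref{2.2}) is at most
\[ \|A\|\sum p_i|\lambda_i|\leq\|A\|\Big(\sum p_i\Big)^{1/2}\Big(\sum p_i\lambda_i^2\Big)^{1/2}, \]
and $\sum p_i=(n-m+1)\sigma_{m-1}$. If $\lambda_i=-\lambda<0$, then
\[ p_i=\sum_{l=0}^{m-1}\sigma_{m-1-l}\,\lambda^l\geq\lambda^{m-1}, \]
so $q\geq p_i\lambda_i^2\geq\lambda^{m+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cherrier}]
After a dilation and the addition of a constant we may assume that $R=1$ and $|h|\leq d$ on $B_2$. Fix equally spaced radii $2=r_1>\dots>r_m=1$. For $2\leq k\leq m$ fix a cut-off function $0\leq\chi_k\leq1$ which equals $1$ on $B_{r_k}$ and has compact support in $B_{r_{k-1}}$.

Put $\chi=\chi_m$. Since $\epsilon$ is constant, the first identity in (\ref{2.1}) shows that (\ref{1.3}) holds with $P_{m-1}H$ in place of $P_k$. We also have $\|H_{\chi^4}\|\leq C\chi^2$. By (\ref{2.2}) and the AM--GM inequality,
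\[ \begin{split}
\int\chi^4q&=\int\chi^4\tr(P_{m-1}H\,H_h)=\int h\,\tr(P_{m-1}H\,H_{\chi^4})\\
&\leq Cd\int\chi^2(\sigma_{m-1}\,q)^{1/2}\leq\frac12\int\chi^4q+Cd^2\int_{B_{r_{m-1}}}\sigma_{m-1}.
\end{split} \]
Consequently
\[ \tag{2.3}\label{2.3} \int_{B_1}q\leq Cd^2\int_{B_{r_{m-1}}}\sigma_{m-1}. \]

It remains to lower the number of Hessian factors. For $2\leq k\leq m-1$, the identities (\ref{1.2}), (\ref{1.3}) and the inequality $P_{k-1}\geq0$ give
\[ k\int_{B_{r_k}}\sigma_k\leq\int\chi_k\tr(P_{k-1}H_h)=\int h\,\tr(P_{k-1}H_{\chi_k})\leq Cd\int_{B_{r_{k-1}}}\sigma_{k-1}. \]
Applying this $m-2$ times to the right hand side of (\ref{2.3}) proves the lemma.
\end{proof}

\subsection{A monotonicity formula}

\begin{lemma}\label{monotone}
Let $h$ be defined near $\overline B_R$ and put $\Theta_h(t)=t^{2m+2-2n}\int_{B_t}q$. For $0<r<R$,
\[ \Theta_h(r)\leq\Theta_h(R)+\epsilon\,C(r,R)\int_{B_R}\sigma_1. \]
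\end{lemma}

\begin{proof}[Proof of Lemma \ref{monotone}]
Let $\nu$ be the column vector $\bar z/|z|$. A function $\psi=f(|z|^2)$ has the Hessian
\[ \tag{2.4}\label{2.4} H_\psi=f'(|z|^2)\,I+|z|^2f''(|z|^2)\,\nu\nu^*. \]
Apply (\ref{1.3}) with $k=m+1\leq n$, with $\phi=1$ and with such a compactly supported $\psi$. Letting $f'$ approximate the characteristic function of $[0,t^2]$ we obtain
\[ \tag{2.5}\label{2.5} \int_{B_t}\tr P_{m+1}=\frac t2\int_{\partial B_t}\nu^*P_{m+1}\nu,\qquad 0<t<R. \]
Since $P_{m+1}=\sigma_{m+1}I-P_mH$, the identities (\ref{2.1}) give
\[ -(m+1)P_{m+1}=qI-(m+1)Q+\epsilon Z,\qquad Z:=(m+1)H-\sigma_1I. \]
Hence (\ref{2.5}) reads
\[ \int_{B_t}\big((n-m-1)q+\epsilon\tr Z\big)=\frac t2\int_{\partial B_t}\big(q-(m+1)\nu^*Q\nu+\epsilon\,\nu^*Z\nu\big). \]
Equivalently,
\[ \tag{2.6}\label{2.6} t^{2n-2m-2}\,\Theta_h'(t)=(m+1)\int_{\partial B_t}\nu^*Q\nu-\epsilon\int_{\partial B_t}\nu^*Z\nu+\frac{2\epsilon}t\int_{B_t}\tr Z. \]
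The first term on the right is nonnegative because $Q\geq0$. As $m\geq2$ we have $\tr H^2=\sigma_1^2-2\sigma_2\leq\sigma_1^2$, so $\|Z\|\leq C\sigma_1$. Integration over $r<t<R$ finishes the proof.
\end{proof}

\subsection{The Liouville theorem}

\begin{proof}[Proof of Theorem \ref{A}]
Put
\[ d(R)=\osc_{B_R}u,\qquad \mu(R)=R^{2-2n}\int_{B_R}\Delta u. \]
Suppose that $u$ is not plurisubharmonic. Then there are a unit vector $\xi$ and a test function $0\leq\eta\leq1$, supported in some ball $B_r$, such that
\[ b:=-\int u\,\xi^*H_\eta\xi>0. \]
Fix $R>r$ and let $h_j$ be given by Lemma \ref{approx} for the ball $B_{3R}$. Write $\lambda^{(j)}$ for the function $\lambda$ associated with $h_j$. Then
\[ \int_{B_r}\lambda^{(j)}\geq-\int\eta\,\xi^*H_{h_j}\xi=-\int h_j\,\xi^*H_\eta\xi\longrightarrow b. \]
By Lemma \ref{pointwise} and H\"older's inequality, $\liminf_j\Theta_{h_j}(r)\geq c(b,r)>0$. This constant does not depend on $R$.

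On the other hand $\limsup_j\osc_{B_{2R}}h_j\leq d(4R)$. Since $\Delta h_j\to\Delta u$ weakly in $B_{3R}$, we also have $\limsup_j\int_{B_{2R}}\Delta h_j\leq\int_{B_{4R}}\Delta u$. In particular the error term of Lemma \ref{monotone} tends to zero. Lemmas \ref{monotone} and \ref{cherrier} now give
\[ \limsup_j\Theta_{h_j}(r)\leq\limsup_j\Theta_{h_j}(R)\leq C\,d(4R)^m\mu(4R). \]
We conclude that
\[ \tag{2.7}\label{2.7} d(t)^m\mu(t)\geq c(b,r)>0\qquad\text{for all }t>4r. \]

The derivative of the spherical mean of $u$ over $\partial B_t$ is a constant multiple of $\mu(t)/t$. Therefore $\int_{4r}^R\mu(t)\,dt/t\leq Cd(R)$. As $d$ is nondecreasing, (\ref{2.7}) yields
\[ c(b,r)\log\frac R{4r}\leq d(R)^m\int_{4r}^R\mu(t)\frac{dt}t\leq C\,d(R)^{m+1} \]
for all $R>4r$. This contradicts the growth assumption.

Hence $u$ is plurisubharmonic, and $\sup_{B_R}u$ is a convex nondecreasing function of $\log R$. Since $\liminf_{R\to\infty} d(R)/\log R=0$, this function is constant. By the maximum principle so is $u$.
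\end{proof}

\section{The Liouville theorem for $(n-1)$-plurisubharmonic functions}

In this section $u$ is a bounded maximal $(n-1)$-psh function on $\cc^n$, normalized so that $u\geq-1$ and $\sup u=0$. Given a centre $x\in\cc^n$ and a level $s\leq0$ we put $w=(s-u)_+$, so that $0\leq w\leq1$, and
\[ \gamma(r)=r^{2-2n}\int\Big(1-\frac{|z-x|^2}{r^2}\Big)_+^3\,w\,\Delta u, \]
\[ J(r)=r^{-2n}\int_{B(x,r)}w^2,\qquad \theta(r)=\frac{|\{u<s\}\cap B(x,r)|}{|B(x,r)|}. \]
In Subsection 3.1 we show that $\gamma$ is almost monotone as long as the sublevel set $\{u<s\}$ is thin. In Subsection 3.2 we show that this set is thin enough.

\subsection{A Cherrier type inequality for $(n-1)$-psh functions}

\begin{lemma}\label{cherrier2}
For every centre, every level and every $r>0$ we have $\gamma(r)\leq\gamma(2r)+CJ(2r)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cherrier2}]
We may take $x=0$. First we work with a smooth $(n-1)$-psh solution $h$ of $\det P_1=\epsilon^n$ on $B_{3r}$ in place of $u$. Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $H$. The smallest eigenvalue of $P_1$ is $\sigma_1-\lambda_1$, so $0\leq\sigma_1-\lambda_1\leq\epsilon$. Hence
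\[ \tag{3.1}\label{3.1} -\tr(P_1H)=\sum_i\lambda_i^2-\sigma_1^2\geq\lambda_n^2-(\sigma_1-\lambda_1)(\sigma_1+\lambda_1)\geq\lambda_n^2-2\epsilon\sigma_1. \]

For $r^2\leq t\leq4r^2$ put $y=(t-|z|^2)_+$. If $f$ is smooth and convex then $\tr(P_1H_{f(h)})\geq f'(h)\tr(P_1H)$, because $P_1\geq0$. We integrate this against $y^4$ and use (\ref{1.3}). Then we let $f$ tend to $(s-\cdot)_+$ in such a way that $-f'$ increases to the characteristic function of $(-\infty,s)$. Together with (\ref{3.1}) this gives
\[ \tag{3.2}\label{3.2} \int w\,\tr(P_1H_{y^4})\geq\int_{\{w>0\}}y^4\lambda_n^2-2\epsilon\int y^4\sigma_1. \]
We have $\tr P_1=(n-1)\sigma_1$ and $\nu^*P_1\nu\leq\sigma_1+|\lambda_n|$. By (\ref{2.4}),
\[ \begin{split}
\tr(P_1H_{y^4})&=-4(n-1)y^3\sigma_1+12y^2(t-y)\,\nu^*P_1\nu\\
&\leq\big(12ty^2-4(n+2)y^3\big)\sigma_1+12ty^2|\lambda_n|.
\end{split} \]
Put $A(t)=\int y^3w\sigma_1$, so that $\gamma(\sqrt t)=t^{-n-2}A(t)$. Inserting the last inequality into (\ref{3.2}) and completing the square we get
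\[ \begin{split}
4tA'-4(n+2)A&\geq\int_{\{w>0\}}\big(y^4\lambda_n^2-12ty^2w|\lambda_n|\big)-2\epsilon\int y^4\sigma_1\\
&\geq-36t^2\int_{B_{2r}}w^2-2\epsilon t^4\int_{B_{2r}}\sigma_1.
\end{split} \]
The left hand side equals $4t^{n+3}(t^{-n-2}A)'$. Integration over $r^2<t<4r^2$ yields
\[ \gamma(r)\leq\gamma(2r)+CJ(2r)+\epsilon\,C(r)\int_{B_{2r}}\sigma_1. \]

We apply this to the functions $h_j$ of Lemma \ref{approx}. Note that $(s-h_j)_+=\max\{h_j,s\}-h_j$, where both terms form decreasing, uniformly bounded sequences of subharmonic functions. Such sequences converge in $W^{1,2}_{loc}$, so $(s-h_j)_+\Delta h_j\to w\Delta u$ weakly. The masses $\int_{B_{2r}}\Delta h_j$ are bounded and $\epsilon_j\to0$. The lemma follows in the limit.
\end{proof}

\begin{lemma}\label{iteration}
There is $c_0=c_0(n)>0$ such that, for every centre, every level and all integers $k\leq l$,
\[ \sum_{j=k}^l\theta(2^j)^{1/n}\leq c_0\quad\Longrightarrow\quad J(2^k)\leq C\big(\gamma(2^{l+2})+J(2^{l+2})\big). \]
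\end{lemma}

\begin{proof}[Proof of Lemma \ref{iteration}]
Let $0\leq\eta\leq1$ be a cut-off function, equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$, with $|\nabla\eta|\leq2/r$. Integration by parts gives
\[ \int|\nabla(\eta w)|^2=4\int\eta^2w\,\Delta u+\int w^2|\nabla\eta|^2. \]
By H\"older's inequality and the Sobolev inequality in $\rr^{2n}$,
\[ \int_{B(x,r)}w^2\leq C\theta(r)^{1/n}r^2\,\|\eta w\|^2_{L^{2n/(n-1)}}\leq C\theta(r)^{1/n}\Big(r^2\int_{B(x,2r)}w\,\Delta u+\int_{B(x,2r)}w^2\Big). \]
With the notation $Y_j=\gamma(2^j)+J(2^j)$ this implies
\[ \tag{3.3}\label{3.3} J(2^j)\leq C\theta(2^j)^{1/n}\,Y_{j+2}. \]

Put $Y=\max\{Y_j: k\leq j\leq l+2\}$. For $k\leq j\leq l$, iterating Lemma \ref{cherrier2} and using (\ref{3.3}) we get
\[ Y_j\leq Y_l+C\sum_{i=j}^lJ(2^i)\leq Y_l+C_1c_0Y, \]
where $C_1$ depends only on $n$. Choose $c_0=1/(2C_1)$. Then $Y\leq2\max\{Y_l,Y_{l+1},Y_{l+2}\}$. The definitions show directly that $Y_j\leq2^{2n}Y_{j+1}$, so $Y\leq CY_{l+2}$.
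\end{proof}

\subsection{The Liouville theorem}

Let $M(x,r)$ be the mean of $u$ over $B(x,r)$, and let $V(x,r)$ be the mean of $|u-M(x,r)|$ over the same ball. We collect some facts which use only that $u$ is bounded and subharmonic. The mean $M(x,r)$ is at least $u(x)$ and is nondecreasing in $r$. If $B(x,r)\subset B(x',r')$, then
\[ \tag{3.4}\label{3.4} |M(x,r)-M(x',r')|+V(x,r)\leq3(r'/r)^{2n}V(x',r'). \]
Integration by parts against a cut-off function gives the first inequality below. The Poisson--Jensen formula and Fubini's theorem give the second, for $r\leq R$:
\[ \tag{3.5}\label{3.5} r^{2-2n}\int_{B(x,r)}\Delta u\leq CV(x,2r),\qquad \int_{B_R}\big(M(\cdot,r)-u\big)\leq Cr^2\int_{B_{2R}}\Delta u. \]
Since $\sup u=0$, the Riesz representation reads $u(z)=-c\int|z-\zeta|^{2-2n}\Delta u(\zeta)$, and $M(0,r)\to0$ as $r\to\infty$. Differentiating it and using the Poincar\'e inequality we get
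\[ V(0,r)\leq Cr^{1-2n}\int_{B_r}|\nabla u|\leq C\int r\,\max\{r,|\zeta|\}^{1-2n}\,\Delta u(\zeta). \]
Summation over $r=2^j$ gives
\[ \tag{3.6}\label{3.6} \sum_{j\geq0}V(0,2^j)\leq C\int|\zeta|^{2-2n}\Delta u(\zeta)\leq C. \]

\begin{lemma}\label{thin}
Take the centre $0$ and a level $s<0$. If $R$ is a sufficiently large power of two, then $\theta(R)^{1/n}\leq C(s)V(0,16R)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{thin}]
Put $\delta=V(0,16R)\leq1$ and $a=\frac1{2n}$. If $\delta=0$, then $u=M(0,16R)>s$ on $B_R$ for large $R$, and there is nothing to prove. Let $\delta>0$. We claim that
\[ \tag{3.7}\label{3.7} V(x,r)\leq C(R/r)^a\,\delta^{1/2} \]
for every $x\in B_R$ and every power of two $r\leq R$.

Among the powers of two in $[r,R]$ choose $\rho$ maximizing $\rho^aV(x,\rho)$, and put $b=V(x,\rho)\leq1$. Then $V(x,r)\leq(R/r)^ab$, so it suffices to show that $b^2\leq C\delta$. We may assume $b>0$.

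Let $w',\gamma',J',\theta'$ denote the quantities associated with the centre $x$ and the level $s'=M(x,\rho)-b/4$. The mean of $(M(x,\rho)-u)_+$ over $B(x,\rho)$ equals $b/2$. Hence the mean of $w'$ over this ball is at least $b/4$, and
\[ \tag{3.8}\label{3.8} J'(\rho)\geq cb^2. \]
If $\rho\leq2^i\rho\leq R$, then $M(x,2^i\rho)-s'\geq b/4$. Chebyshev's inequality and the choice of $\rho$ give
\[ \theta'(2^i\rho)\leq\frac4b\,V(x,2^i\rho)\leq4\cdot2^{-ia}. \]
Fix $i_0=i_0(n)\geq0$ with $\sum_{i\geq i_0}(4\cdot2^{-ia})^{1/n}\leq c_0$. If $2^{i_0}\rho>R$, then $b^2\leq b\leq C\delta$ by (\ref{3.4}). Otherwise (\ref{3.8}) and Lemma \ref{iteration} give
\[ b^2\leq CJ'(2^{i_0}\rho)\leq C\big(\gamma'(4R)+J'(4R)\big). \]
Since $w'\leq1$, (\ref{3.5}) and (\ref{3.4}) show that $\gamma'(4R)\leq CV(x,8R)\leq C\delta$. Since $s'\leq M(x,4R)$, we have $(w')^2\leq|u-M(x,4R)|$, so $J'(4R)\leq C\delta$ as well. This proves (\ref{3.7}).

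Now let $r$ be the power of two with $\frac12\delta^{n/2}R<r\leq\delta^{n/2}R$. We compare the means over successive doubled balls, using (\ref{3.4}) and (\ref{3.7}). For every $x\in B_R$ this gives
\[ |M(x,r)-M(0,16R)|\leq C(R/r)^a\delta^{1/2}+C\delta\leq C\delta^{1/4}. \]
As $R\to\infty$ both $\delta$ and $M(0,16R)$ tend to zero. Thus $M(x,r)\geq s/2$ on $B_R$ once $R$ is large. The nonnegative function $M(\cdot,r)-u$ is then at least $|s|/2$ on $\{u<s\}\cap B_R$. By (\ref{3.5}),
\[ \theta(R)\leq C(s)\,r^2R^{-2n}\int_{B_{2R}}\Delta u\leq C(s)(r/R)^2\leq C(s)\,\delta^n. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take the centre $0$ and any level $s<0$. By Lemma \ref{thin} and (\ref{3.6}), the series $\sum_{j\geq0}\theta(2^j)^{1/n}$ converges. Hence Lemma \ref{iteration} applies for every sufficiently large $k$ and every $l\geq k$. Using $w\leq1$ and (\ref{3.5}) we obtain
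\[ J(2^k)\leq C\big(\gamma(2^{l+2})+J(2^{l+2})\big)\leq C\big(V(0,2^{l+3})+\theta(2^{l+2})\big). \]
The right hand side tends to zero as $l\to\infty$. So $J(2^k)=0$ for all large $k$, which means that $u\geq s$ almost everywhere. Letting $s\to0$ we get $u=0$ almost everywhere. Being subharmonic, $u$ vanishes identically.
\end{proof}

\end{document}
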